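\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pmo}{\{-1,1\}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\forr}{forr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Enc}{Enc}

\title{Sharp Lower Bounds for XOR of Forrelations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Girish, Raz and Zhan showed that a restriction-closed family of bounded functions with level-$2k$ Fourier mass $L_{2k}$ has advantage $O((L_{2k}+1)/N^{k/2})$ on the \textsc{xor} of $k$ copies of Forrelation. Their theorem needs $k=o(N^{1/50})$ and a promise gap of order $1/(k^2\log N)$. We remove both restrictions and the additive term, and we extend the theorem to $r$-fold Forrelation. For the problem of finding the sign of $\forr_r$ under the promise $|\forr_r|\ge\gamma$, we prove the following for every $k$.

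{\bf A Single Fourier Level:} For any constant $\lambda<2/\pi$ and $N^{-1/10}\le\gamma\le\lambda^{r-1}$, the advantage is at most $(C^r\gamma N^{-(r-1)/2})^kL_{rk}$. This is optimal up to the constant $C$. For one copy, the earlier criterion of Bansal and Sinha needed all the levels from $r$ to $r(r-1)$, with gap $2^{-5r}$.

{\bf Gaps Close to One:} For $\gamma=1-\delta$ and $2\le\ell\le(r-2)/3$, the advantage is at most $((\ell/\delta)^{O(\ell)}N^{-(\ell-1)/2})^kL_{\ell k}$. Already for one copy, this power of $N$ cannot be improved. For two-fold Forrelation we get $N^{-\Omega(\delta^4k)}L_{2k}$ for every constant $\delta>0$, and we show that no such bound holds at $\delta=0$.
\end{abstract}

\section{Introduction}

The Forrelation problem~\cite{A10,AA15} asks how well one Boolean vector of length $N$ correlates with the Hadamard transform of another. Since the work of Raz and Tal~\cite{RT19}, many lower bounds for it have come from one criterion: the problem is hard for every model that is closed under restrictions and has small Fourier mass at level two~\cite{CHLT19}. Girish, Raz and Zhan~\cite{GRZ20} extended this criterion to the \textsc{xor} of $k$ copies. They bounded the advantage by $O(L_{2k}/N^{k/2})+o(N^{-k/2})$, where $L_{2k}$ is the Fourier mass of the model at level $2k$.

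Their theorem has three limitations. The promise gap is of order $\epsilon=1/(60k^2\ln N)$, which the quantum algorithm must pay to amplify. The number of copies is $o(N^{1/50})$. Finally, it concerns only two-fold Forrelation, which decision trees of depth $O(\sqrt N)$ solve at constant gap. Bansal and Sinha~\cite{BS21} gave a criterion for one copy of $r$-fold Forrelation, but it needs about $r^2$ Fourier levels and has gap $2^{-5r}$.

In this work we show that a single Fourier level suffices for all $r$ and $k$, with the optimal bound. We also obtain single-level criteria with gaps arbitrarily close to $1$. We first describe the consequences for three models.

\subsection{Communication Complexity}

The lift of Forrelation by the \textsc{xor} gadget has an efficient simultaneous quantum protocol with shared entanglement~\cite{GRT21}. For $k$ copies, \cite{GRZ20} proved advantage $2^{-\Omega(k)}$ for classical cost $\tilde o(N^{1/4})$, against quantum cost $O(k^5\log^3N\log k)$. We get advantage $2^{-k}$ up to classical cost $\Omega(kN^{1/4})$, against quantum cost $O(k\log(2k)\log N)$, for every $k$. For one copy and constant advantage, the stronger classical bound $\tilde\Omega(N^{1/3})$ is known~\cite{GSTW23}.

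\subsection{Bounded Depth Circuits}

We recover the bound of~\cite{GRZ20} on the advantage of bounded-depth circuits, now for every $k$. The quantum query cost falls from $O(k^5\log^2N\log k)$ to $O(k\log(2k))$.

\subsection{Decision Trees}

The separation in~\cite{GRZ20} stops at depth $\tilde o(\sqrt N)$. Depth $\tilde\Omega(N^{1-1/r})$ was reached in~\cite{BS21,SSW21}, at a bounded-error quantum cost exponential in $r$. We get advantage $2^{-\ell k}$ at depth $kN^{1-1/\ell}/\mathrm{poly}(\ell,\log kN)$, against $O(\ell k\log(2k))$ quantum queries.

\subsection{The Main Theorem}

Let $H$ be the normalized $N\times N$ Hadamard matrix and let $\ev=N^{-1/2}(1,\dots,1)$. For blocks $z_1,\dots,z_r\in\pmo^N$, define
\[
\forr_r(z):=\ev^{T}\diag(z_1)H\diag(z_2)H\cdots H\diag(z_r)\,\ev\in[-1,1].
\]
The partial function $F_{r,\gamma}$ equals $\sign(\forr_r(z))$ when $|\forr_r(z)|\ge\gamma$. Let $F^{(k)}_{r,\gamma}$ be the product of $k$ independent copies of it.

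\medskip
\noindent{\bf Main Theorem} {\it (Informal) For every $k\ge1$ there is a distribution on the domain of $F^{(k)}_{r,\gamma}$ under which any restriction-closed family has correlation at most $\theta^kL_{\ell k}$ with $F^{(k)}_{r,\gamma}$, in each of these cases.}
\[
\begin{array}{c|c|c|c}
 &\text{gap }\gamma&\text{level }\ell&\theta\\ \hline
\text{(a)}&\text{up to }\lambda^{r-1},\text{ for any constant }\lambda<2/\pi&r&C^r\gamma N^{-(r-1)/2}\\
\text{(b)}&1-\delta&2\le\ell\le(r-2)/3&(\ell/\delta)^{C\ell}N^{-(\ell-1)/2}\\
\text{(c)}&1-\delta&2,\text{ for every }r\ge2&N^{-c\delta^4}
\end{array}
\]
Case (a) with $r=2$ and $\gamma=\epsilon/2$ implies the main theorem of~\cite{GRZ20}, since our promise is contained in theirs. Theorem~\ref{limits} shows that (a) is optimal up to $C$, that the exponent in (b) is optimal for $k=1$, and that (c) fails at $\delta=0$.

\subsubsection*{Related Work:}
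Wu~\cite{Wu21} reproved the theorem of~\cite{GRZ20} by stochastic calculus and induction on $k$. That proof gains a factor $\epsilon^k$, but its gap is still of order $1/(k^2\log N)$, and its distributions satisfy the promise only with high probability. For $r=3$, the criterion of~\cite{BS21} uses levels $3$ and $6$, and the need to bound level $6$ separately arises in~\cite{Gir25}. Case (a) removes this need.

Girish and Servedio~\cite{GS25} point out that the Gaussian methods for Forrelation had stopped at gap $2/\pi$. They and Canonne, Chen and Mestre~\cite{CCM26} prove lower bounds at gap $1$ for decision trees (non-adaptive ones in~\cite{CCM26}). Cases (b) and (c) pass $2/\pi$ for every restriction-closed family.

\subsubsection*{What Remains Open:}
The strongest statement one could hope for has level $\ell=r$ and exponent $(r-1)/2$ at every constant gap below $1$. We neither prove nor refute it. Case (b) loses a factor of about three in $r$, and case (c) loses in the exponent.

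\subsection{Overview of Proof of the Main Theorem}

\subsubsection*{From $k$ Copies to One:}
Suppose a one-copy bound holds for all real functions with no additive error. Then it can be applied to a signed sum of Fourier coefficients of the other copies. This gives a short \textsc{xor} lemma, which replaces the $k$-dimensional random walk of~\cite{GRZ20}.

\subsubsection*{One Derivative per Block:}
For case (a) we use a smoothed form of the distribution of Tal~\cite{Tal20}, as do Bansal and Sinha. Roughly, $z_i=\sign(u_i)\cdot\sign(Hu_{i-1})$ for independent Gaussian vectors $u_i$. The tools, Gaussian interpolation and integration by parts, also come from~\cite{BS21}. They interpolate all the links $(u_i,Hu_i)$, which creates higher derivatives. We interpolate only the first link.

This produces one derivative in block $1$ and one in block $2$. The latter is odd in one coordinate of $u_2$. Integrating by parts in that coordinate produces one derivative in block $3$ and a factor $N^{-1/2}$, and the step repeats. We end with exactly $r$ derivatives.

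\subsubsection*{From Signs to Sorting:}
Each link above loses a factor $2/\pi$ in the gap, because a sign does not record a magnitude. For case (b) we cut the Gaussian vectors into pieces of length $D$ and record the signed permutation that sorts each piece. Sorted Gaussian pieces are all nearly the same, so little is lost. The argument above survives, with reflections in the walls of a sorting chamber in place of sign changes. Three blocks of Forrelation implement one round of signed permutations.

\subsection{Organization of the Paper}

Section~2 defines the hard distribution, and Section~3 states the results. Section~4 reduces to one copy. Section~5 analyzes one step, and Section~6 iterates it. Section~7 proves the theorems, and Section~8 proves the separations. The appendix verifies that the hard distributions satisfy the promise.

\section{Preliminaries}

We write $x\cdot y$ for the pointwise product, $\|\cdot\|$ for the Euclidean or operator norm, and $e_x$ for a standard basis vector. The letters $C,c$ denote positive absolute constants, and subscripts show any dependence. The normalized Hadamard matrix of order $M$ is $H_M$. For $M=4^j$ put $V_M:=(1,1,1,-1)^{\otimes j}$, so that $H_MV_M=V_M$.

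\paragraph*{Concentration Inequalities}
If $x_i\in[-1,1]$ are independent, then $\sum_i\alpha_ix_i$ deviates from its mean by $s$ with probability at most $2\exp(-s^2/2\|\alpha\|^2)$ (Hoeffding). For an $L$-Lipschitz function of a standard Gaussian vector, the bound is $2\exp(-s^2/2L^2)$.

\paragraph*{Gaussian Interpolation}
Let $u,u'$ be independent standard Gaussian vectors, let $O$ be orthogonal, and let $v=tOu+\sqrt{1-t^2}\,u'$. For bounded Lipschitz functions $A,B$, the quantity $\E[A(u)B(v)]$ is continuous in $t\in[-1,1]$. For $|t|<1$ we have the standard identity
\begin{equation}\label{interp}
\frac{d}{dt}\E[A(u)B(v)]=\E\langle\nabla B(v),O\nabla A(u)\rangle .
\end{equation}

\paragraph*{Fourier Analysis}
We identify $G:\pmo^M\to\R$ with its multilinear extension. Let
\[
L_\ell(G):=\sum_{|S|=\ell}|\widehat G(S)|\qquad\text{and}\qquad L^*_\ell(G):=\max_\rho L_\ell(G_\rho),
\]
where $\rho$ ranges over restrictions. If $G$ lies in a restriction-closed family $\mathcal H$, then $L^*_\ell(G)\le L_\ell(\mathcal H):=\sup_{G'\in\mathcal H}L_\ell(G')$. The quantity $L^*_\ell$ is a seminorm, and it is unchanged by negating variables. The next fact is the random restriction argument of~\cite{CHHL18,CHLT19}.

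\begin{fact}\label{restrict}
For $y\in[-1,1]^M$, we have $\sum_{|S|=\ell}|\partial_SG(y)|\prod_{h\in S}(1-|y_h|)\le L^*_\ell(G)$.
\end{fact}
\begin{proof}
Independently fix each variable $h$ to $\sign(y_h)$ with probability $|y_h|$. Then $\E_\rho\widehat{G_\rho}(S)=\partial_SG(y)\prod_{h\in S}(1-|y_h|)$. Apply the triangle inequality.
\end{proof}

\subsection{Signed Permutations and Sorting}

Let $\Gamma$ be the group of $D\times D$ signed permutation matrices. Put $n_j=(e_j-e_{j+1})/\sqrt2$ for $j<D$ and $n_D=e_D$. Let $T_j=I-2n_jn_j^T\in\Gamma$. The open chamber is
\[
\mathcal C=\{x:\langle x,n_j\rangle>0\text{ for all }j\}=\{x_1>\dots>x_D>0\},
\]
and $\mathcal W_j$ is its wall orthogonal to $n_j$. For almost every $x$ there is a unique $X\in\Gamma$ with $x\in X\mathcal C$, which we denote by $\sort(x)$. We use four elementary facts.
\begin{itemize}
\item $\langle n_i,n_j\rangle\le0$ for $i\ne j$.
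\item The chambers $X\mathcal C$ and $XT_j\mathcal C$ are mirror images across their common wall $X\mathcal W_j$.
\item There are $D^2$ \emph{reflections} $XT_jX^{-1}$. Each moves at most two coordinates.
\item For $w$ in the closure of $\mathcal C$, the vector $\sort(x)w$ is a point of $\Gamma w$ nearest to $x$.
\end{itemize}
A \emph{smooth sort} of $x$ is $\sort(x+\xi)$, where $\xi$ has independent coordinates of density $e^{-|s|/\eta}/2\eta$. When $D=1$, we have $\Gamma=\pmo$ and sorting is taking the sign.

\subsection{The Hard Distribution}

Let $m$ and $D$ be powers of two. We view $\R^{mD}$ as $m$ pieces $u(a)\in\R^D$. Let $O=H_m\otimes H_D$. Its $D\times D$ blocks satisfy $\|O_{ba}\|=m^{-1/2}$.

\begin{definition}\label{chain}
Fix $\ell\ge2$, $\eta>0$ and $Y_0,X_\ell\in\Gamma^m$. For $t\in[-1,1]$, the distribution $\mathcal Z_t$ on $(\Gamma^m)^\ell$ is sampled as follows.
\begin{enumerate}
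\item Draw independent standard Gaussians $u_1,\dots,u_{\ell-1},u'\in\R^{mD}$. Put $v_1=tOu_1+\sqrt{1-t^2}\,u'$, and put $v_i=Ou_i$ for $1<i<\ell$.
\item With independent noise, let $X_1(a)$ be a smooth sort of $u_1(a)$, and let $Y_i(a)$ be a smooth sort of $v_i(a)$ for $1\le i<\ell$. Put $X_i(a)=\sort(u_i(a))$ for $1<i<\ell$.
\item Output $Z_i(a)=X_i(a)Y_{i-1}(a)^{-1}$ for $i\in[\ell]$ and $a\in[m]$.
\end{enumerate}
\end{definition}

Negating $v_1$ and its noise negates $Y_1$. Hence $\mathcal Z_{-t}$ is the image of $\mathcal Z_t$ under $Z_2\mapsto-Z_2$.

\section{The Main Result}

\begin{definition}
Let $\ell\ge1$. A partial $\pm1$-valued function $F$ on $\pmo^M$ is \emph{$(\ell,\theta)$-hard} if there is a distribution $\sigma$ on its domain such that
\[
\big|\E_{z\sim\sigma}[F(z)G(z)]\big|\le\theta\, L^*_\ell(G)\qquad\text{for every }G:\pmo^M\to\R .
\]
\end{definition}

Taking $G=1$ shows that $F$ is balanced under $\sigma$. Let $\sigma_0$ and $\sigma_1$ be the conditionings of $\sigma$ on the two values of $F$. Then $|\E_{\sigma_0}G-\E_{\sigma_1}G|\le2\theta L_\ell(\mathcal H)$ for every $G$ in a restriction-closed family $\mathcal H$. This is the form used in~\cite{GRZ20}.

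\begin{theorem}\label{main}
For every $k\ge1$, the function $F^{(k)}_{r,\gamma}$ is $(\ell k,\theta^k)$-hard in each of the following cases.
\begin{enumerate}
\item[(a)] Let $0<\lambda<2/\pi$, let $N\ge N_0(\lambda)$ be a power of $2$, let $r\ge2$, and let $N^{-1/10}\le\gamma\le\lambda^{r-1}$. Take
\[
\ell=r,\qquad\theta=C_\lambda^r\,\gamma\,N^{-(r-1)/2}.
\]
\item[(b)] Let $\gamma=1-\delta$ with $0<\delta\le1/2$, let $2\le\ell\le(r-2)/3$, and let $N\ge(\ell/\delta)^C$ be a power of $4$. Take
\[
\theta=(\ell/\delta)^{C\ell}N^{-(\ell-1)/2}.
\]
\item[(c)] Let $\gamma=1-\delta$ with $0<\delta\le1/2$, let $r\ge2$, and let $N\ge N_0(\delta)$ be a power of $4$. Take $\ell=2$ and $\theta=N^{-c\delta^4}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{limits}
\begin{enumerate}
\item[(a)] If $F^{(k)}_{r,\gamma}$ is $(rk,\theta^k)$-hard, then $\theta\ge\gamma N^{-(r-1)/2}$.
\item[(b)] If $\ell\le r$ and $F_{r,\gamma}$ is $(\ell,\theta)$-hard, then $\theta\ge\gamma\binom r\ell^{-1}N^{-(\ell-1)/2}$.
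\item[(c)] If $N$ is a power of $4$ and $F_{2,1}$ is $(2,\theta)$-hard, then $\theta\ge1/4$.
\end{enumerate}
\end{theorem}

\subsection{Applications to Quantum versus Classical Separations}

Below, $N$ is large, $k\ge1$ is arbitrary, and \emph{advantage} means correlation under the hard distribution.

\begin{corollary}[Query complexity]\label{query}
Let $\ell\ge2$ and let $N\ge\ell^C$ be a power of $4$. The function $F^{(k)}_{3\ell+2,\,2/3}$ has bounded-error quantum query complexity $O(\ell k\log(2k))$. Randomized decision trees of depth $kN^{1-1/\ell}/(\ell^C\log(kN))$ have advantage at most $2^{-\ell k}$ on it.
\end{corollary}

For example, take $\ell=\lceil\log N\rceil$ and $k=\lceil\log^2N\rceil$, and let $M$ be the input length. The quantum cost is polylogarithmic, while trees of depth $M/\mathrm{polylog}(M)$ have quasipolynomially small advantage.

\begin{corollary}[Communication complexity]\label{comm}
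The function $F^{(k)}_{2,\,3/5}(x\cdot y)$ has a bounded-error simultaneous quantum protocol using $O(k\log(2k)\log N)$ qubits and EPR pairs. Randomized interactive protocols of cost $ckN^{1/4}$ have advantage at most $2^{-k}$ on it.
\end{corollary}

\begin{corollary}[Circuit complexity]\label{circ}
The function $F^{(k)}_{2,\,3/5}$ has bounded-error quantum query complexity $O(k\log(2k))$. AC$^0$ circuits of depth $d$ and size $s\ge2$ have advantage at most $(C_d\log^{2d-2}(s)/\sqrt N)^k$ on it.
\end{corollary}

\section{Reduction to a Single Copy}

\begin{lemma}\label{xor}
If $F$ is $(\ell,\theta)$-hard and $F'$ is $(\ell',\theta')$-hard, then $F(x)F'(y)$ is $(\ell+\ell',\theta\theta')$-hard.
\end{lemma}
\begin{proof}
Use the product of the hard distributions $\sigma$ and $\sigma'$. Given $G$, put $A(x)=\E_{y\sim\sigma'}[F'(y)G(x,y)]$. The correlation to be bounded is $|\E_\sigma[FA]|\le\theta L^*_\ell(A)$.

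Choose a restriction $\rho$ and signs $s_S$ with $L^*_\ell(A)=\sum_{|S|=\ell}s_S\widehat{A_\rho}(S)$. Put
\[
B(y)=\sum_{|S|=\ell}s_S\,\widehat{G(\cdot,y)_\rho}(S).
\]
By linearity, $L^*_\ell(A)=\E_{\sigma'}[F'B]\le\theta'L^*_{\ell'}(B)$. For every restriction $\rho'$ of $y$,
\[
L_{\ell'}(B_{\rho'})\le\sum_{|S|=\ell,\ |S'|=\ell'}|\widehat{G_{\rho,\rho'}}(S\cup S')|\le L^*_{\ell+\ell'}(G).\qedhere
\]
\end{proof}

The next lemma discards inputs outside the promise without creating an additive error.

\begin{lemma}\label{clean}
Let $\ell\le r$. Let $\mu_+,\mu_-$ be distributions on $\pmo^{rN}$ with $\p_{\mu_\pm}[\pm\forr_r<\gamma]\le\beta<1$. Suppose that $|\E_{\mu_+}G-\E_{\mu_-}G|\le2\theta L^*_\ell(G)$ for all $G$. Then $F_{r,\gamma}$ is $(\ell,\theta+2\beta N^\ell)$-hard.
\end{lemma}
\begin{proof}
Let $\mu'_\pm$ be $\mu_\pm$ conditioned on $\pm\forr_r\ge\gamma$. To sample $\sigma$, draw $z$ from $(\mu_+'+\mu_-')/2$ and output $(s_1z_1,\dots,s_rz_r)$ for uniform signs $s_i$. Put
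\[
G^\circ(z)=\E_s[s_1\cdots s_r\,G(s_1z_1,\dots,s_rz_r)].
\]
Since $\forr_r$ is odd in each block, $\E_\sigma[F_{r,\gamma}G]=\frac12(\E_{\mu'_+}G^\circ-\E_{\mu'_-}G^\circ)$. Also $L^*_\ell(G^\circ)\le L^*_\ell(G)$.

In each of the first $\ell$ blocks, pass from $z_i$ to $-z_i$ one bit at a time. For fixed $s_{\ell+1},\dots,s_r$, this writes the average over $s_1,\dots,s_\ell$ as a sum of $N^\ell$ terms $\pm\partial_SG(y)$, with $|S|=\ell$ and $y$ Boolean. Each term is a level-$\ell$ coefficient of a restriction of $G$. Hence $|G^\circ|\le N^\ell L^*_\ell(G)$. Conditioning therefore changes $\E_{\mu_\pm}G^\circ$ by at most $2\beta N^\ell L^*_\ell(G)$. Apply the hypothesis to $G^\circ$.
\end{proof}

\begin{lemma}\label{pad}
If $N$ is a power of $4$ and $F_{r,\gamma}$ is $(\ell,\theta)$-hard, then so is $F_{r+1,\gamma}$.
\end{lemma}
\begin{proof}
We have $\forr_{r+1}(z_1,\dots,z_{r-1},z_r\cdot V_N,V_N)=\forr_r(z)$. This substitution only fixes and negates variables, so it does not increase $L^*_\ell$.
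\end{proof}

\section{Single Step Analysis}

The first lemma turns a derivative in a Gaussian variable into a difference across a wall. The second turns such a difference back into a derivative.

\begin{lemma}\label{wall}
Let $Y$ be a smooth sort of $v\in\R^D$. There are numbers $0\le c_j(Y,v)\le D^2/\eta$ with the following property. For every $f:\Gamma\to\R$, the function $v\mapsto\E f(Y)$ is continuously differentiable, and
\[
\nabla_v\E f(Y)=\E\sum_{j=1}^Dc_j(Y,v)\,\big(f(Y)-f(YT_j)\big)\,Yn_j .
\]
\end{lemma}
\begin{proof}
Let $\varrho$ be the density of the noise. Define the volume and surface integrals
\[
P(Y)=\int_{Y\mathcal C}\varrho(x-v)\,dx,\qquad J_j(Y)=\int_{Y\mathcal W_j}\varrho(x-v)\,dx .
\]
Since $\nabla\varrho$ is integrable, $P(Y)$ is continuously differentiable in $v$. The divergence theorem gives $\nabla_vP(Y)=\sum_jJ_j(Y)Yn_j$. We have $J_j(YT_j)=J_j(Y)$ and $YT_jn_j=-Yn_j$. Pairing $Y$ with $YT_j$ gives the formula with $c_j=J_j(Y)/2P(Y)$.

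To bound $c_j$, let $\omega=(D,D-1,\dots,1)\in\mathcal C$. The map $(x,s)\mapsto x+sY\omega$ injects $Y\mathcal W_j\times(0,\infty)$ into $Y\mathcal C$, with Jacobian $\langle\omega,n_j\rangle\ge1/2$. Since $\|\omega\|_1\le D^2$, we have $\varrho(x+sY\omega-v)\ge e^{-sD^2/\eta}\varrho(x-v)$. Integrating gives $P(Y)\ge\eta J_j(Y)/2D^2$.
\end{proof}

\begin{lemma}\label{stein}
Let $u\in\R^D$ be a standard Gaussian, let $X=\sort(u)$, and let $j\in[D]$. There is a function $0\le\tau_j(u)\le2$ with the following property. Suppose $\Psi:\Gamma\times\R^D\to\R$ is continuously differentiable in its second argument, has bounded gradient, and satisfies $\Psi(X'T_j,\cdot)=-\Psi(X',\cdot)$ for all $X'\in\Gamma$. Then
\[
\E\,\Psi(X,u)=\E\big[\tau_j(u)\,\langle Xn_j,\nabla\Psi(X,u)\rangle\big],
\]
where the gradient is in the second argument.
\end{lemma}
\begin{proof}
Fix a pair of chambers $X\mathcal C$ and $XT_j\mathcal C$, and put $n=Xn_j$. Because $\langle n_i,n_j\rangle\le0$ for $i\ne j$, a point of $X\mathcal C$ moving in direction $-n$ stays in the chamber until it reaches $X\mathcal W_j$. So, up to a null set, the two chambers together are
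\[
\{y+sn:\ y\in X\mathcal W_j,\ |s|<b(y)\}
\]
for some $b(y)\in[0,\infty]$, and $s>0$ exactly on $X\mathcal C$. Put $\varphi(s)=\Psi(X,y+sn)$. On this line, the integrand on the left of the lemma is $\sign(s)\varphi(s)$. Integration by parts gives
\[
\int_{-b}^b\sign(s)\varphi(s)e^{-s^2/2}\,ds=\int_{-b}^b\tau_j\,\varphi'(s)e^{-s^2/2}\,ds,\qquad \tau_j:=e^{s^2/2}\int_{|s|}^be^{-x^2/2}\,dx\le\sqrt{\pi/2}.
\]
Finally, $\langle Xn_j,\nabla\Psi(X,u)\rangle$ is unchanged when $X$ is replaced by $XT_j$. It therefore equals $\varphi'(s)$ on both chambers.
\end{proof}

\section{Analysis of the Whole Chain}

For $g:(\Gamma^m)^\ell\to\R$ and a reflection $R$, let $\Delta_{i,a,R}\,g(Z)=g(Z)-g(Z')$. Here $Z'$ is $Z$ with $Z_i(a)$ replaced by $RZ_i(a)$. Define
\[
\Lambda(g):=\max_Z\sum_{a_1,\dots,a_\ell}\ \sum_{R_1,\dots,R_\ell}\big|\Delta_{1,a_1,R_1}\cdots\Delta_{\ell,a_\ell,R_\ell}\,g(Z)\big| .
\]

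\begin{lemma}\label{chainlemma}
For $|t|<1$, we have $\big|\frac{d}{dt}\E_{\mathcal Z_t}g\big|\le(2D^2/\eta)^\ell\,m^{-(\ell-1)/2}\,\Lambda(g)$.
\end{lemma}
\begin{proof}
Regard $g$ as a function of the $X_i$ and $Y_i$. Let $\dd_{1,a,j}$ be the difference operator for the substitution $X_1(a)\mapsto X_1(a)T_j$. For $i\ge2$, let $\dd_{i,a,j}$ be the difference operator for $Y_{i-1}(a)\mapsto Y_{i-1}(a)T_j$. Either substitution replaces $Z_i(a)$ by $X_i(a)T_jY_{i-1}(a)^{-1}$ and changes nothing else in $Z$. This has two consequences.
\begin{itemize}
\item[(i)] The substitution is $Z_i(a)\mapsto RZ_i(a)$ with $R=X_i(a)T_jX_i(a)^{-1}$. Distinct $j$ give distinct $R$.
\item[(ii)] The function $\dd_{i,a,j}\,g$ changes sign under $X_i(a)\mapsto X_i(a)T_j$.
\end{itemize}
Put $K=D^2/\eta$. We prove by induction on $i=2,\dots,\ell$ that
\begin{equation}\label{induct}
\frac{d}{dt}\E_{\mathcal Z_t}g=\E\sum_{a_1,\dots,a_i}\ \sum_{j_1,\dots,j_i}\kappa_{\mathbf a,\mathbf j}\ \dd_{1,a_1,j_1}\cdots\dd_{i,a_i,j_i}\,g,
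\qquad|\kappa_{\mathbf a,\mathbf j}|\le(2K)^im^{-(i-1)/2},
\end{equation}
where $\kappa_{\mathbf a,\mathbf j}$ depends only on the variables $u_h,v_h,X_h,Y_h$ with $h<i$. By (i), the case $i=\ell$ proves the lemma.

\emph{Base case.} The conditional expectation of $g$ given $(u_1,v_1)$ is a finite sum of products $A(u_1)B(v_1)$. Apply \eqref{interp}, and then apply Lemma~\ref{wall} to $X_1(a_1)$ and to $Y_1(a_2)$. This gives \eqref{induct} for $i=2$, with
\[
\kappa_{\mathbf a,\mathbf j}=c_{j_1}(X_1(a_1),u_1(a_1))\ c_{j_2}(Y_1(a_2),v_1(a_2))\ \langle Y_1(a_2)n_{j_2},\,O_{a_2a_1}X_1(a_1)n_{j_1}\rangle .
\]
This is at most $K^2m^{-1/2}$ in absolute value.

\emph{Induction step.} Let $2\le i<\ell$, and fix one term of \eqref{induct}. Condition on all variables $u_h,v_h,X_h,Y_h$ with $h\ne i$, and on $u_i(a)$ for $a\ne a_i$. This fixes $\kappa_{\mathbf a,\mathbf j}$, and $u_i(a_i)$ remains a standard Gaussian.

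Let $\Psi(X,u)$ be the expectation of $\dd_{1,a_1,j_1}\cdots\dd_{i,a_i,j_i}\,g$ over $Y_i$. Here we set $X_i(a_i)=X$ and $u_i(a_i)=u$, and treat these as separate arguments. By (ii), $\Psi(XT_{j_i},u)=-\Psi(X,u)$. The argument $u$ enters only through the law of $Y_i$, whose entries are independent smooth sorts of the pieces of $v_i=Ou_i$. So the chain rule and Lemma~\ref{wall} give
\[
\nabla\Psi(X,u)=\E_{Y_i}\sum_{b,j}c_j(Y_i(b),v_i(b))\ \big(\dd_{1,a_1,j_1}\cdots\dd_{i,a_i,j_i}\dd_{i+1,b,j}\,g\big)\ O_{ba_i}^TY_i(b)n_j .
\]
Now apply Lemma~\ref{stein}. The term becomes a sum over $(a_{i+1},j_{i+1})=(b,j)$, with its coefficient multiplied by
\[
\tau_{j_i}(u_i(a_i))\ c_j(Y_i(b),v_i(b))\ \langle Y_i(b)n_j,\,O_{ba_i}X_i(a_i)n_{j_i}\rangle .
\]
This factor is at most $2Km^{-1/2}$ in absolute value and depends only on variables of index $i$.
\end{proof}

\subsection{Rounding to the Boolean Hypercube}

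A reflection may change many bits of the encoding of $Z$, whereas $L^*_\ell$ controls changes of single bits. We bridge the two by adding noise along partial changes.

Let $B_{i,a}\subseteq[M]$, for $i\in[\ell]$ and $a\in[m]$, be disjoint ordered sets, called \emph{cells}. Let $\Enc:(\Gamma^m)^\ell\to\pmo^M$ be a map whose bits in $B_{i,a}$ depend only on $Z_i(a)$ and whose other bits are constant. A \emph{move set} is the set of bits flipped when some $Z_i(a)$ is multiplied on the left by a reflection. A \emph{mask} is a nonempty proper initial segment of a move set.

For $0<p\le1/2$, the \emph{noisy encoding} of $Z$ is obtained from $\Enc(Z)$ in two stages. First, independently for each mask, flip all its bits with probability $p$. Second, independently replace each bit in a cell by a uniform bit with probability $p$.

\begin{lemma}\label{encode}
Let $g(Z)$ be the expectation of $G$ on the noisy encoding of $Z$. Then $\Lambda(g)\le(2D^2/p^2)^\ell L^*_\ell(G)$.
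\end{lemma}
\begin{proof}
Let $\chi\in\pmo^M$ record the flips of the first stage. Let $G_1(y)$ be $G$ evaluated at $y$ with the cell coordinates scaled by $1-p$. Then $g(Z)=\E\,G_1(\Enc(Z)\cdot\chi)$. By Fact~\ref{restrict}, for every Boolean $y$,
\begin{equation}\label{G1}
\sum_S|\partial_SG_1(y)|\le p^{-\ell}L^*_\ell(G),
\end{equation}
where $S$ ranges over sets of $\ell$ bits in cells.

Fix $Z$, the $a_i$ and the $R_i$, and let $E_i\subseteq B_{i,a_i}$ be the corresponding move sets. Flipping the bits of each $E_i$ one at a time gives
\[
|\Delta_{1,a_1,R_1}\cdots\Delta_{\ell,a_\ell,R_\ell}\,g(Z)|\le2^\ell\sum_{h_1\in E_1,\dots,h_\ell\in E_\ell}\E\,\big|\partial_{\{h_1,\dots,h_\ell\}}G_1(\Enc(Z)\cdot\chi\cdot\chi')\big| .
\]
Here $\chi'$ flips, for each $i$, the bits of $E_i$ that precede $h_i$. Multiplying $\chi$ by $\chi'$ toggles at most $\ell$ of the independent mask coins. So the law of $\chi\cdot\chi'$ is pointwise at most $p^{-\ell}$ times the law of $\chi$, and we may drop $\chi'$ at the cost of this factor.

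Now sum over the $a_i$ and $R_i$. Each set $\{h_1,\dots,h_\ell\}$ occurs at most $D^{2\ell}$ times, so \eqref{G1} finishes the proof.
\end{proof}

Let $\mu_t$ be the law of the noisy encoding of $Z\sim\mathcal Z_t$. Lemmas~\ref{chainlemma} and~\ref{encode} give, for $s,t\in[-1,1]$,
\begin{equation}\label{key}
|\E_{\mu_t}G-\E_{\mu_s}G|\le|t-s|\Big(\frac{4D^4}{\eta p^2}\Big)^{\ell}m^{-(\ell-1)/2}L^*_\ell(G).
\end{equation}

\section{Proof of Main Theorem}

By Lemma~\ref{xor}, it suffices to prove Theorem~\ref{main} for $k=1$.

\subsection{Proof of Theorem~\ref{main}(a)}

The hypothesis on $\gamma$ implies $r=O(\log N)$. Take $D=1$, $m=N$, $\ell=r$ and $Y_0=X_r=(1,\dots,1)$. Let $\Enc$ be the identity. Each cell is one bit, and there are no masks. The following is proved in the appendix.

\begin{lemma}\label{concA}
There are $\eta,p>0$ and $\lambda'>\lambda$, depending only on $\lambda$, such that for every $t\in[0,1]$,
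\[
\p_{\mu_t}\big[\forr_r\ge t\lambda'^{\,r-1}-O(rN^{-1/8})\big]\ge1-\exp(-N^{1/6}).
\]
\end{lemma}

Take $t=\gamma/\lambda^{r-1}\le1$. Then $t\lambda'^{\,r-1}\ge\gamma\lambda'/\lambda$, and $rN^{-1/8}=o(\gamma)$. So $\forr_r\ge\gamma$ under $\mu_t$, except with probability $\beta=\exp(-N^{1/6})$. The distribution $\mu_{-t}$ is obtained from $\mu_t$ by negating the second block. By \eqref{key} and Lemma~\ref{clean}, $F_{r,\gamma}$ is $(r,\theta)$-hard with
\[
\theta=t\,(4/\eta p^2)^rN^{-(r-1)/2}+2\beta N^r\le C_\lambda^r\,\gamma\,N^{-(r-1)/2}.\tag*{\qed}
\]

Here $\mu_0$ is uniform: at $t=0$, the independent uniform signs $Y_1$ mask $X_2$, after which $Y_2$ masks $X_3$, and so on. Thus \eqref{key} also gives a single-level bound against the uniform distribution, which is the setting of~\cite{BS21}.

\subsection{Proof of Theorem~\ref{main}(b)}

By Lemma~\ref{pad}, we may assume $r=3\ell+2$. Let $D=2^d$ be the least power of $4$ that is at least $(C_1\ell/\delta)^{16}$, for a large constant $C_1$. The hypothesis on $N$ lets us assume $N\ge D^8$. Put
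\[
m=N/D^2,\qquad\eta=1/D,\qquad p=D^{-10}.
\]
To start and end the chain, we need a sign vector whose transform has nearly Gaussian magnitudes. The appendix proves the following.

\begin{lemma}\label{profile}
There is $\zeta\in\pmo^D$ such that $\E\dist(u,\Gamma H_D\zeta)^2=O(D^{7/8})$ for a standard Gaussian $u\in\R^D$.
\end{lemma}

Write $H_D\zeta=Pw$, with $P\in\Gamma$ and $w$ in the closure of $\mathcal C$. In Definition~\ref{chain}, take $Y_0(a)=X_\ell(a)=V_m(a)P$.

\paragraph*{The Encoding}
Index $[N]$ by $(a,x,y)\in[m]\times\mathbb F_2^d\times\mathbb F_2^d$, and write $\langle x,y\rangle$ for the inner product modulo $2$. Set $z_1=z_r=V_m\otimes\zeta\otimes V_D$. If $Z_i(a)e_x=\varepsilon_xe_{\pi(x)}$ for all $x$, set
\begin{align*}
z_{3i-1}(a,x,y)&=\varepsilon_xV_D(y)(-1)^{\langle x+\pi(x),y\rangle},\\
z_{3i}(a,x,y)&=(-1)^{\langle x,y\rangle},\\
z_{3i+1}(a,x,y)&=V_D(y)(-1)^{\langle x+\pi^{-1}(x),y\rangle}.
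\end{align*}
The cell $B_{i,a}$ consists of the $2D^2$ bits $z_{3i-1}(a,\cdot,\cdot)$ and $z_{3i+1}(a,\cdot,\cdot)$. This is phase kickback, as in Maiorana--McFarland bent functions. The use of a fixed inner-product layer to control the Hadamard transforms comes from the BQP-completeness proof in~\cite{AA15}.

Put $Q_i=\diag(z_{3i+1})H\diag(z_{3i})H\diag(z_{3i-1})$. Then
\begin{equation}\label{circuit}
\forr_r(z)=\tfrac1N\langle z_r,\,HQ_\ell H\cdots HQ_1Hz_1\rangle .
\end{equation}

\begin{claim}\label{gadget}
For a noisy encoding, $Q_i$ is block diagonal with respect to $a$. If the noise does not touch $B_{i,a}$, then $Q_i(e_a\otimes v\otimes V_D)=e_a\otimes Z_i(a)v\otimes V_D$ for all $v\in\R^D$.
\end{claim}
\begin{proof}
The block $z_{3i}$ has no noise. Summing characters gives $H\diag(z_{3i})H=I_m\otimes K$, where
\[
K((x',y'),(x,y))=D^{-1}(-1)^{\langle x+x',\,y+y'\rangle}.
\]
This proves the first statement. Applying $\diag(z_{3i-1})$ and then $K$ to $e_x\otimes V_D$ gives the vector with entries
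\[
\frac{\varepsilon_x}D\sum_y(-1)^{\langle x+x',\,y+y'\rangle+\langle x+\pi(x),\,y\rangle}=\varepsilon_x\,\mathbf 1_{x'=\pi(x)}\,(-1)^{\langle x+x',\,y'\rangle}.
\]
The last factor $\diag(z_{3i+1})$ turns this into $\varepsilon_xe_{\pi(x)}\otimes V_D$.
\end{proof}

A reflection changes at most two rows $x$ in each of the two tables of a cell. It multiplies each changed row by a signed character. So a cell has at most $(2D^2)^4$ move sets, each of size at most $4D$, and hence at most $64D^9$ masks. The noise therefore touches each cell independently with probability at most $p(64D^9+2D^2)\le66/D$. From this, the appendix deduces the following.

\begin{lemma}\label{concB}
$\p_{\mu_1}\big[\forr_r\ge1-O(\ell D^{-1/16})\big]\ge1-\exp(-N^{1/9})$.
\end{lemma}

For large $C_1$, this threshold is at least $1-\delta$. Negating $Z_2$ negates the block $z_5$ and no other, and the noise commutes with this negation. So the same statement holds for $-\forr_r$ under $\mu_{-1}$. By \eqref{key} and Lemma~\ref{clean}, $F_{r,1-\delta}$ is $(\ell,\theta)$-hard with
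\[
\theta=(4D^{25})^\ell(D^2/N)^{(\ell-1)/2}+2N^\ell\exp(-N^{1/9})\le(\ell/\delta)^{C\ell}N^{-(\ell-1)/2}.
\]
The last step uses $\ell\le D^{1/16}\le N^{1/128}$. \qed

\subsection{Proof of Theorem~\ref{main}(c)}

By Lemma~\ref{pad}, we may assume $r=2$. The construction is a Gaussian analogue of Carlet's indirect sum of bent functions~\cite{Car04}. Put
\[
\kappa=\delta/10,\qquad q=\lceil\kappa^{-4}\rceil,\qquad\phi(s)=(1-\kappa)\max(-1,\min(1,s/\kappa)).
\]
Under the standard Gaussian measure, $\E\phi^2\ge1-3\kappa$ and $\E\phi'^2\le1/\kappa$. Write $N=m_1\cdots m_q$, where the $m_i$ are powers of $4$ and $m:=\min_im_i\ge N^{1/q}/4$. For $u=(u_1,\dots,u_q)$ with $u_i\in\R^{m_i}$, define $\Phi(u)\in\R^N$ by
\[
\Phi(u)(a_1,\dots,a_q)=V_N(a)\ \phi\Big(q^{-1/2}\sum_iV_{m_i}(a_i)u_i(a_i)\Big).
\]
Let $O=\bigoplus_iH_{m_i}$, and let $(u,v)$ be as in \eqref{interp}. Under $\nu_t$, the bits of $z_1$ and $z_2$ are conditionally independent, with means $\Phi(u)$ and $\Phi(v)$. Since $\phi$ is odd, $\nu_{-1}$ is $\nu_1$ with $z_2$ negated.

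\paragraph*{Indistinguishability}
For all $a,b$ we have $|\langle\nabla\Phi_b(v),O\nabla\Phi_a(u)\rangle|\le\kappa^{-2}m^{-1/2}$. Also $|\phi|\le1-\kappa$. So \eqref{interp} and Fact~\ref{restrict} give
\[
\Big|\frac d{dt}\E_{\nu_t}G\Big|\le\kappa^{-4}m^{-1/2}L^*_2(G).
\]

\paragraph*{The Promise}
Let $A(s_1,\dots,s_q)$ be the multilinear part of the Hermite expansion of $\phi(q^{-1/2}\sum_is_i)$. The multilinear share of the weight at degree $j$ is the probability that $j$ uniform draws from $[q]$ are distinct. The discarded share is thus at most $\min(1,j^2/q)\le j/\sqrt q$. So the mean squared error of $A$ is at most
\[
\sum_j\widehat\phi_j^{\,2}\,j/\sqrt q=\E\phi'^2/\sqrt q\le\kappa .
\]
Let $\Pi(u)$ be $\Phi(u)$ with this approximation substituted. It is a linear combination of tensor products whose $i$-th factor is $u_i$ or $V_{m_i}$. Therefore $H\Pi(u)=\Pi(Ou)$ exactly, and $\E\|H\Phi(u)-\Phi(Ou)\|^2\le4\kappa N$. It follows that $\frac1N\langle H\Phi(u),\Phi(Ou)\rangle$ has mean at least $1-5\kappa$.

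The map $\Phi$ is $\kappa^{-1}\sqrt{N/m}$-Lipschitz, so this quantity is $2/(\kappa\sqrt m)$-Lipschitz in $u$. Apply Gaussian concentration, and then Hoeffding's inequality to the rounding of each block in turn. This gives $\forr_2\ge1-\delta$ under $\nu_1$, except with probability $\beta=O(\exp(-c\kappa^4m))$.

By Lemma~\ref{clean}, we may take $\theta=\kappa^{-4}m^{-1/2}+2\beta N^2$. This is at most $N^{-1/(3q)}$ for large $N$. \qed

\subsection{Proof of Theorem~\ref{limits}}

(a) Let $G$ be the product of $\forr_r$ over the $k$ copies. On the domain, $F^{(k)}_{r,\gamma}G\ge\gamma^k$. The polynomial $G$ is homogeneous of degree $rk$, so $L^*_{rk}(G)=L_{rk}(G)=N^{(r-1)k/2}$.

(b) Take $G=\forr_r$. Fix a restriction and a set of $\ell$ blocks. The coefficient of the monomial with free variables $a_1,\dots,a_\ell$ from these blocks has the form
\[
\alpha(a_1)M_1(a_1,a_2)\cdots M_{\ell-1}(a_{\ell-1},a_\ell)\alpha'(a_\ell),
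\]
where all the vectors and matrices have norm at most $1$. After taking entrywise absolute values, each matrix has norm at most $\sqrt N$. Hence $L^*_\ell(G)\le\binom r\ell N^{(\ell-1)/2}$.

(c) Let $N=4^j$. On the domain of $F=F_{2,1}$ we have $Hz_1=F(z)z_2$. The coordinate $0$ of this identity reads $\sum_az_1(a)=2^jF(z)z_2(0)$. Reducing modulo $3$ shows that
\[
G(z):=\tfrac2{\sqrt3}\,z_2(0)\,\sin\Big(\tfrac{2\pi}3\sum_az_1(a)\Big)
\]
equals $(-1)^jF$ on the domain. The sine is the imaginary part of $\prod_a(-\frac12+\frac{\sqrt3}2\,\mathrm i\,z_1(a))$. Under a restriction with $f$ free variables, its mass at level $h$ is at most $\binom fh2^{-f}3^{h/2}\le3^{h/2}$. So $L^*_2(G)\le2\sqrt3<4$. \qed

\section{Applications}

\paragraph*{Quantum Upper Bound}
An algorithm with $\lceil r/2\rceil$ queries accepts with probability $(1+\forr_r(z))/2$~\cite{AA15}. At constant gap, $O(\log(2k))$ repetitions per copy compute all $k$ signs with probability at least $2/3$.

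For $r=2$, the algorithm needs only the state $\sum_hz_h|h\rangle$. As in~\cite{GRT21}, Alice and Bob apply their inputs as phases to a shared maximally entangled state and send it to the referee. The referee erases one copy of the index and obtains this state for $z=x\cdot y$. Each repetition uses $O(\log N)$ qubits and EPR pairs.

\subsection{Query Complexity Separations}
\begin{proof}[Proof of Corollary~\ref{query}]
Trees of depth $d$ on $M$ variables are closed under restrictions, and they satisfy $L_h\le C^h\sqrt{\binom dh(1+\log M)^{h-1}}$~\cite{SSW21}. Take $h=\ell k$ and use $\binom dh\le(ed/h)^h$. Theorem~\ref{main}(b) with $\delta=1/3$ bounds the advantage by
\[
\Big(\frac{\ell^{O(1)}\,d\log(kN)}{kN^{1-1/\ell}}\Big)^{\ell k/2}.
\]
This is at most $2^{-\ell k}$ at the stated depth. Randomized trees follow by averaging.
\end{proof}

\subsection{Communication Complexity Separations}
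\begin{proof}[Proof of Corollary~\ref{comm}]
Draw $z$ from the hard distribution and $x$ uniformly, and put $y=x\cdot z$. Consider the functions $z\mapsto\E[\mathcal P(x,x\cdot z)]$, where $\mathcal P$ ranges over randomized protocols of cost $b$. By~\cite[Section 7.3]{GRZ20}, this family is closed under restrictions and has
\[
L_{2k}=O\big((e/k)^{2k}(b+2\lceil2k\log e\rceil)^{2k}\big).
\]
Since $3/5<2/\pi$, Theorem~\ref{main}(a) bounds the advantage by $(C(1+b/k)^2/\sqrt N)^k$.
\end{proof}

\subsection{Circuit Complexity Separations}
\begin{proof}[Proof of Corollary~\ref{circ}]
Circuits of depth $d$ and size $s$ are closed under restrictions, and they satisfy $L_h\le(C_d\log^{d-1}s)^h$~\cite{Tal17}. Apply Theorem~\ref{main}(a) with $r=2$.
\end{proof}

\appendix
\section{Value of $\forr_r$ on the Hard Distributions}

\begin{proof}[Proof of Lemma~\ref{concA}]
The noise multiplies each bit by an independent sign of mean $1-p$. Absorb the noise of block $i<r$ into $X_i$, and that of block $r$ into $Y_{r-1}$. Call the resulting vectors $x_i$ and $y_i$. Then
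\[
\forr_r(z)=\ev^TW_1\cdots W_{r-1}\ev,\qquad W_i:=\diag(x_i)H\diag(y_i),
\]
and the $W_i$ are independent orthogonal matrices.

Given $(u_i,v_i)$, the entries of $x_i$ and $y_i$ are independent, with means $\phi_i(u_i(a))$ and $\psi_i(v_i(b))$. Up to a factor $1-p$, each $\psi_i$ is the $(1/\eta)$-Lipschitz function $\sign(s)(1-e^{-|s|/\eta})$. Up to the same factor, each $\phi_i$ is either this function or $\sign(s)$.

\emph{The mean.} For standard Gaussians $U,U'$ with correlation $\rho$, the Hermite expansion shows that $\E[\phi_i(U)\psi_i(U')]$ is an odd function of $\rho$, equal to $\alpha_i\rho+O(|\rho|^3)$. Here $\alpha_i\to2/\pi$ as $\eta,p\to0$. Fix $\lambda'\in(\lambda,2/\pi)$, and choose $\eta,p$ so that every $\alpha_i\ge\lambda'$.

All entries of $H$ have the same magnitude, so $\E W_i=\lambda_i\ev\ev^T$ with $|\lambda_i|\le1$. We have $\lambda_1=t\alpha_1+O(1/N)$, and $\lambda_i=\alpha_i+O(1/N)$ for $i>1$. Put $q_i=W_{i+1}\cdots W_{r-1}\ev$, so that $q_{r-1}=\ev$. Telescoping gives
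\[
\Big|\forr_r(z)-\prod_i\lambda_i\Big|\le\sum_i\big|\ev^TW_iq_i-\lambda_i\ev^Tq_i\big| .
\]
It suffices to bound each summand by $O(N^{-1/8})$, except with probability $O(N)\exp(-cN^{1/5})$.

\emph{Concentration.} For $i<r-1$ we have $q_i=x_{i+1}\cdot H(y_{i+1}\cdot q_{i+1})$, where $y_{i+1}$ is uniform and independent of $q_{i+1}$. By Hoeffding's inequality, $\|q_i\|_\infty\le N^{-2/5}$ outside the allowed probability. Condition on such a $q=q_i$, which is independent of $W_i$, and drop the index $i$.

The variable $\ev^TWq=N^{-1/2}\langle x,H(y\cdot q)\rangle$ has mean $\lambda_i\ev^Tq$. Replace $x$ by $\phi(u)$, and then $y$ by $\psi(v)$. These replacements preserve the mean. Their coefficient vectors have norms at most $N^{-1/2}$ and $N^{-2/5}$. By Hoeffding's inequality, each changes the value by at most $N^{-1/8}$ outside the allowed probability.

If $\phi$ is discontinuous, next replace it by its linear interpolation on $[-N^{-1/4},N^{-1/4}]$. By Cauchy--Schwarz, the value changes by at most the square root of the fraction of coordinates of $u$ in this interval. That is $O(N^{-1/8})$, both in expectation and outside the allowed probability.

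What remains is an $O(N^{-1/4}+N^{-2/5}/\eta)$-Lipschitz function of standard Gaussians. It is within $N^{-1/8}$ of its mean, except with probability $2\exp(-cN^{1/4})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{profile}]
Take $\zeta$ uniform and put $y=H_D\zeta$. For a vector $x$, let $f_x(s)$ be the fraction of its coordinates whose magnitude exceeds $s$. Match the sorted magnitudes of $u$ and $y$, and use $(a-b)^2\le|a^2-b^2|$ for $a,b\ge0$. This gives
\[
\dist(u,\Gamma y)^2\le D\int_0^\infty2s\,|f_u(s)-f_y(s)|\,ds .
\]
Any two coordinates of $y$ have the form $A+B$ and $A-B$, where $A$ and $B$ are independent sums of $D/2$ signs, scaled by $D^{-1/2}$. The event that both exceed $s$ in magnitude has sections, in either variable, that are unions of at most three intervals. By the Berry--Esseen theorem, replacing $A$ and then $B$ by Gaussians changes its probability by $O(D^{-1/2})$. The same holds for the event concerning one coordinate.

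Hence $\E(f_y(s)-\p[|u(1)|>s])^2=O(D^{-1/2})$, and the same bound holds for $f_u$. So $\E|f_u(s)-f_y(s)|=O(D^{-1/4})$. This expectation is also at most $4e^{-s^2/2}$, by the tail bounds of Section~2. Taking the geometric mean of the two bounds gives $O(D^{-1/8}e^{-s^2/4})$. Integrate over $s$ and fix a best $\zeta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{concB}]
Put $\bar u_i(a)=X_i(a)w$ and $\bar v_i(a)=Y_i(a)w$, and let $\iota(v)=v\otimes V_D$. We have $\|w\|^2=D$, $H\iota(v)=\iota(Ov)$ and $\|\iota(v)\|=\sqrt D\|v\|$. The choice of $Y_0$ and $X_\ell$ gives
\[
Hz_1=\iota(\bar v_0),\qquad H\iota(\bar u_\ell)=z_r .
\]
Let $\mathcal O=(\Gamma w)^m$. The following events all hold, except with total probability $\exp(-N^{1/9})$.
\begin{enumerate}
\item Each $u_i$ and $v_i$ is within $O(D^{-1/16}\sqrt{mD})$ of $\mathcal O$. This follows from Lemma~\ref{profile} and Gaussian concentration, because distance to a set is $1$-Lipschitz.
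\item Each sorting noise vector $\xi\in\R^{mD}$ has $\|\xi\|^2\le3\eta^2mD$. Indeed, all its coordinates are at most $\eta N^{1/8}$ in magnitude except with probability $N\exp(-N^{1/8})$. Hoeffding's inequality applies to the truncated squares, since $mD\ge N^{7/8}$.
\item For each $i$, the encoding noise touches at most $132m/D$ cells $B_{i,a}$. This is a Chernoff bound.
\end{enumerate}
The vector $\bar v_i$ is a point of $\mathcal O$ nearest to $v_i+\xi$. So $\|v_i-\bar v_i\|\le\dist(v_i,\mathcal O)+2\|\xi\|$, and likewise for $u_i$. Since $t=1$, we have $v_i=Ou_i$ for every $1\le i<\ell$. Events 1 and 2 therefore give
\[
\|H\iota(\bar u_i)-\iota(\bar v_i)\|\le\sqrt D\,\big(\|\bar u_i-u_i\|+\|v_i-\bar v_i\|\big)=O(D^{-1/16}\sqrt N).
\]
Next, $Z_i(a)\bar v_{i-1}(a)=\bar u_i(a)$. By Claim~\ref{gadget}, the vectors $Q_i\iota(\bar v_{i-1})$ and $\iota(\bar u_i)$ agree at every untouched $a$. Each touched $a$ contributes at most $4D^2$ to their squared distance. By event 3, that distance is $O(\sqrt{N/D})$.

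All the matrices in \eqref{circuit} are orthogonal, so these errors add up to
\[
\|HQ_\ell H\cdots HQ_1Hz_1-z_r\|=O(\ell D^{-1/16}\sqrt N).
\]
Taking the inner product with $z_r/N$ proves the lemma.
\end{proof}

\end{document}
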